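# A one-page proof of sharp hypercontractivity for global functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller, Lifshitz and Marcus proved that $r$-global functions on a product space satisfy $\|T_\rho f\|_q\le\|f\|_2$ for $\rho\le\frac{\log q}{32rq}$. We prove this for all real $q\ge2$, with $32$ replaced by $4$, by a direct induction on the number of coordinates. The proof uses only Taylor's theorem and convexity. We also give a short independent proof of their level-$d$ inequality, which improves its dependence on the globalness parameter from $r^{2d}$ to $r^d$.

## 1. Introduction

Let $(\Omega,\mu)$ be a finite probability space. Expectations and norms on $\Omega^n$ are taken with respect to $\mu^n$. Logarithms are natural, and $t_+=\max(t,0)$.

For $0\le\rho\le1$, write $z\sim_\rho y$ if, independently for each $i$, the coordinate $z_i$ equals $y_i$ with probability $\rho$ and is otherwise drawn from $\mu$. The *noise operator* is
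$$T_\rho f(y)=\mathbb E_{z\sim_\rho y}f(z).$$
In one variable, $T_\rho u=\mathbb Eu+\rho(u-\mathbb Eu)$.

For $S\subseteq[n]$ and $x\in\Omega^S$, let $f_{S\to x}$ be the function obtained from $f$ by fixing the coordinates in $S$ to $x$. Call $f$ **$(r,\gamma)$-global** if
$$\|f_{S\to x}\|_2\le r^{|S|}\gamma\qquad\text{for all }S\subseteq[n]\text{ and }x\in\Omega^S.$$
This includes $S=\varnothing$.

### Previous results

Hypercontractivity on the uniform cube goes back to Bonami [1]. On general product spaces it fails unless $\rho$ is allowed to depend on $\mu$.

Keevash, Lifshitz, Long and Minzer [7] showed that a globalness assumption restores it, with $\rho$ of order $q^{-3/2}$. O'Donnell and Zhao [10] independently obtained a version for $q=4$ by symmetrization. The optimal order $\log q/q$ is the main theorem of Keller, Lifshitz and Marcus.

**Theorem A** ([8, Theorems 1.3 and 4.10]). *Let $q\ge2$, $r\ge1$, $\gamma>0$ and $0\le\rho\le\frac{\log q}{32rq}$. Every $(r,\gamma)$-global $f\colon\Omega^n\to\mathbb R$ satisfies $\|T_\rho f\|_q^q\le\gamma^{q-2}\|f\|_2^2$. In particular, if $\gamma=\|f\|_2$, then $\|T_\rho f\|_q\le\|f\|_2$.*

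Their proof is a reduction to Gaussian hypercontractivity. Hopkins [6] later gave a simpler argument by extending the method of [10], but it assumes that $q$ is an even integer and loses the factor $\log q$. To my knowledge, the proof in [8] is the only previous one that reaches the sharp rate.

### What is new

The main contribution is the proof, in Section 2, of the following statement.

**Theorem 1.** *Let $q\ge2$, $r\ge1$ and $\rho\ge0$ satisfy*
$$(1+4r\rho)^q\le qr^2. \tag{1}$$
*Then for every $\gamma>0$, every $(r,\gamma)$-global $f\colon\Omega^n\to\mathbb R$ satisfies*
$$\|T_\rho f\|_q^q\le\gamma^{q-2}\|f\|_2^2 .$$

Since $(1+4r\rho)^q\le e^{4rq\rho}$, condition (1) holds whenever $\rho\le\frac{\log q}{4rq}$. So Theorem 1 contains Theorem A. Also, $qr^2\le(2r)^q$, so (1) forces $\rho<1/2$.

The proof uses no Gaussian variables, no Fourier or Efron–Stein expansion, no iterated derivatives and no earlier hypercontractive inequality. The induction hypothesis is the theorem itself.

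Section 3 shows that the range of $\rho$ in (1) is optimal within a factor of $8$, simultaneously for all $q\ge2$ and $r\ge2$. Section 4 proves a stronger form of the other main result of [8], the level-$d$ inequality. Section 5 compares the proofs and credits the ideas they borrow.

## 2. Proof of Theorem 1

Fix $q,r,\rho$ satisfying (1). For $u\colon\Omega\to[0,\infty)$ and $a\in\Omega$, put
$$N(u)=\Big(\tfrac12(\mathbb Eu)^2+\tfrac12\mathbb E[u^2]\Big)^{1/2},\qquad P_a(u)=\big(u(a)-\mathbb Eu\big)_+ .$$
Both are convex in $u$: the first is a seminorm, and the second is the positive part of a linear form. We have
$$N(u)^2=(\mathbb Eu)^2+\tfrac12\operatorname{Var}u=\mathbb E[u^2]-\tfrac12\operatorname{Var}u.$$
Since $\mathbb E_aP_a(u)^2\le\operatorname{Var}u$ and $u\ge0$, it follows that
$$N(u)^2+\tfrac12\,\mathbb E_aP_a(u)^2\le\mathbb E[u^2]\qquad\text{and}\qquad 0\le P_a(u)\le u(a). \tag{2}$$

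**Lemma 2.** *For every $u\colon\Omega\to[0,\infty)$,*
$$\|T_\rho u\|_q^q\le N(u)^q+\tfrac12r^{2-q}\,\mathbb E_aP_a(u)^q .$$

*Proof.* Let $\varphi(t)=(1+\rho t)^q$ for $t\ge-1$. We claim that
$$\varphi(t)\le1+q\rho t+\tfrac q4t^2+\tfrac12r^{2-q}\,t_+^q. \tag{3}$$
As $q\ge2$, the functions $\varphi,\varphi',\varphi''$ are nonnegative and nondecreasing. By (1) and Taylor's theorem at $2r$,
$$qr^2\ge\varphi(4r)\ge\tfrac12(2r)^2\varphi''(2r).$$
Thus $\varphi''\le q/2$ on $[-1,2r]$, and Taylor's theorem at $0$ gives (3) on this interval. For $t>2r$, (3) follows from
$$\varphi(t)\le\Big(\frac t{2r}\Big)^q\varphi(2r)\le q2^{-q}\,r^{2-q}t^q\le\tfrac12r^{2-q}t^q .$$

The lemma is trivial if $\mathbb Eu=0$, so by homogeneity assume $\mathbb Eu=1$. Put $t=u(a)-1$ in (3) and average over $a$. The linear term vanishes, and Bernoulli's inequality gives
$$1+\tfrac q4\operatorname{Var}u\le\big(1+\tfrac12\operatorname{Var}u\big)^{q/2}=N(u)^q.\qquad\square$$

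*Proof of Theorem 1.* We induct on $n$, for all $\gamma$ at once. If $n=0$, then $f$ is a constant with $|f|\le\gamma$, and the claim is clear.

Let $n\ge1$. Since $|T_\rho f|\le T_\rho|f|$ and $|f|$ is also $(r,\gamma)$-global, we may assume $f\ge0$. Write points of $\Omega^n$ as $(a,y)\in\Omega\times\Omega^{n-1}$, and define functions on $\Omega^{n-1}$ by
$$F(y)=N\big(f(\cdot,y)\big),\qquad G_a(y)=P_a\big(f(\cdot,y)\big).$$
By (2), for all $S\subseteq\{2,\dots,n\}$ and $x\in\Omega^S$,
$$\|F_{S\to x}\|_2\le\|f_{S\to x}\|_2,\qquad \|(G_a)_{S\to x}\|_2\le\|f_{\{1\}\cup S\to(a,x)}\|_2 .$$
Hence $F$ is $(r,\gamma)$-global and each $G_a$ is $(r,r\gamma)$-global.

For $y\in\Omega^{n-1}$, let $u_y=\mathbb E_{z\sim_\rho y}f(\cdot,z)$, so that $T_\rho f(\cdot,y)=T_\rho u_y$. By Jensen's inequality,
$$N(u_y)\le T_\rho F(y),\qquad P_a(u_y)\le T_\rho G_a(y).$$
Apply Lemma 2 to $u_y$ and average over $y$. Then use the induction hypothesis, and finally (2):
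$$
\begin{aligned}
\|T_\rho f\|_q^q
&\le\|T_\rho F\|_q^q+\tfrac12r^{2-q}\,\mathbb E_a\|T_\rho G_a\|_q^q\\
&\le\gamma^{q-2}\|F\|_2^2+\tfrac12r^{2-q}(r\gamma)^{q-2}\,\mathbb E_a\|G_a\|_2^2\\
&=\gamma^{q-2}\,\mathbb E_y\Big[F(y)^2+\tfrac12\mathbb E_aG_a(y)^2\Big]\\
&\le\gamma^{q-2}\|f\|_2^2 .\qquad\square
\end{aligned}
$$

The same proof applies when the factors of the product are different spaces. Because it begins by passing to $|f|$, it also applies to functions with values in $\mathbb C$ or in any normed space.

## 3. Sharpness

For constant $r$, the optimality of the order $\log q/q$ is shown in [8, Proposition 4.11]. A single biased bit shows that (1) has the right form in both parameters.

**Proposition 3.** *Let $q\ge2$, $r>1$ and $0\le\rho\le1$. Suppose that $\|T_\rho f\|_q\le\|f\|_2$ for every $(r,\|f\|_2)$-global function $f$ on every finite product space. Then*
$$\big(1+(r-1)\rho\big)^q\le\tfrac12qr^2 .$$

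*Proof.* Take $n=1$, $\Omega=\{0,1\}$ and $\mu(1)=p$. Let $f(0)=1$ and $f(1)=r$. Since $\|f\|_2\ge1$, this function is $(r,\|f\|_2)$-global. Put $s=r-1$. As $p\to0$,
$$
\begin{aligned}
\|T_\rho f\|_q^q&=1+p\big[(1+\rho s)^q-1+q(1-\rho)s\big]+O(p^2),\\
\|f\|_2^q&=1+p\big[qs+\tfrac q2s^2\big]+O(p^2).
\end{aligned}
$$
Comparing the coefficients of $p$ gives
$$(1+\rho s)^q\le1+q\rho s+\tfrac q2s^2\le\tfrac q2(1+s)^2.\qquad\square$$

The largest admissible $\rho$ therefore lies between
$$\frac{(qr^2)^{1/q}-1}{4r}\qquad\text{and}\qquad\frac{(qr^2)^{1/q}-1}{r-1}.$$
For $r\ge2$, these differ by a factor of at most $8$.

## 4. The level-$d$ inequality

This section is independent of Section 2. It uses two textbook facts.

**Efron–Stein decomposition** [9, Section 8.3]. Every $f\colon\Omega^n\to\mathbb R$ is an orthogonal sum $f=\sum_{S\subseteq[n]}f^{=S}$. Here $f^{=S}$ depends only on the coordinates in $S$, and its average over any one of them is zero. We write $f^{=d}=\sum_{|S|=d}f^{=S}$.

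**Bonami's inequality** ([1]; see [9, Theorem 9.21]). Let $\varepsilon$ be uniform on $\{\pm1\}^n$, and write $\varepsilon_S=\prod_{i\in S}\varepsilon_i$. For real $q\ge2$ and real coefficients $c_S$,
$$\Big\|\sum_{|S|=d}c_S\varepsilon_S\Big\|_q^2\le(q-1)^d\sum_{|S|=d}c_S^2 .$$

For $1\le d\le n$, let
$$M_d(f)=\max_{|S|=d,\ x\in\Omega^S}\|f_{S\to x}\|_1 .$$

**Theorem 4.** *Let $f\colon\Omega^n\to\mathbb R$ and $1\le d\le n$. Let $k\ge1$ be real, with conjugate exponent $k'\in(1,\infty]$. Then*
$$\|f^{=d}\|_2^2\le(4k)^d\,M_d(f)\,\|f\|_{k'} .$$

*Proof.* Put $W=\|f^{=d}\|_2^2$, and let $x,y\sim\mu^n$ be independent. For $|S|=d$, define
$$h_S(x,y)=\sum_{U\subseteq S}(-1)^{|U|}f^{=S}(y_U,x_{S\setminus U}).$$
This depends only on $(x_S,y_S)$ and has three properties.

1. $\mathbb E_yh_S=f^{=S}(x)$, because each term with $U\ne\varnothing$ averages to zero.
2. $\mathbb E[h_S^2]=2^d\|f^{=S}\|_2^2$. Indeed, if $i\in U\setminus U'$, averaging over $y_i$ shows that the terms indexed by $U$ and $U'$ are orthogonal.
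3. Swapping $x_i$ and $y_i$ negates $h_S$ if $i\in S$, and fixes it otherwise.

With all sums over $|S|=d$, set
$$Q=\Big(\sum_Sh_S^2\Big)^{1/2},\qquad R=\frac1Q\sum_Sh_S,$$
where $R=0$ if $Q=0$. By property 1, $W=\langle f,f^{=d}\rangle=\mathbb E[f(x)QR]$. By Cauchy–Schwarz,
$$W^2\le\mathbb E\big[|f(x)|Q^2\big]\cdot\mathbb E\big[|f(x)|R^2\big]. \tag{4}$$

For the first factor, average over the coordinates outside $S$ in each term and use property 2:
$$\mathbb E\big[|f(x)|Q^2\big]=\sum_S\mathbb E\big[\|f_{S\to x_S}\|_1\,h_S^2\big]\le2^dM_d(f)\,W .$$

For the second factor, take an independent uniform $\varepsilon\in\{\pm1\}^n$, and swap $x_i$ with $y_i$ whenever $\varepsilon_i=-1$. This preserves the law of $(x,y)$. By property 3, it fixes $Q$ and, when $Q\neq0$, turns $R$ into $\sum_S\varepsilon_Sh_S/Q$. The squares of the coefficients $h_S/Q$ sum to $1$. Bonami's inequality, applied for each fixed $(x,y)$, therefore gives $\mathbb E|R|^{2k}\le(2k)^{dk}$. By Hölder's inequality,
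$$\mathbb E\big[|f(x)|R^2\big]\le\|f\|_{k'}\|R^2\|_k\le(2k)^d\|f\|_{k'} .$$

Substituting both bounds into (4) proves the theorem. $\square$

**Corollary 5.** *Let $1\le d\le n$ and $r\ge1$.*

*(a) Let $f\colon\Omega^n\to\{0,1\}$ have mean $\alpha>0$. If $M_d(f)\le r^d\alpha$ and $d\le\log(1/\alpha)$, then*
$$\|f^{=d}\|_2^2\le\alpha^2\Big(\frac{4e\,r\log(1/\alpha)}d\Big)^d .$$

*(b) Let $f\colon\Omega^n\to\mathbb R$ satisfy $\|f\|_1\le\gamma_1$ and $\|f\|_2\le\gamma_2$, where $\gamma_2>\gamma_1>0$. If $M_d(f)\le r^d\gamma_1$ and $d\le\log(\gamma_2/\gamma_1)$, then*
$$\|f^{=d}\|_2^2\le\gamma_1^2\Big(\frac{8e\,r\log(\gamma_2/\gamma_1)}d\Big)^d .$$

*Proof.* Apply Theorem 4. For (a), take $k=\log(1/\alpha)/d\ge1$, so that $\|f\|_{k'}=\alpha^{1-1/k}=e^d\alpha$. For (b), take $k=2\log(\gamma_2/\gamma_1)/d\ge2$. Hölder's inequality then gives $\|f\|_{k'}\le\|f\|_1^{1-2/k}\|f\|_2^{2/k}\le e^d\gamma_1$. $\square$

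The cases $d=0$ and $d>n$ being trivial, part (a) contains [8, Theorems 1.4 and 5.3] and part (b) contains [8, Theorem 5.4]. The bounds there have $2200r^2$ in place of $4er$ and $8er$. Part (b) also drops their assumption on the $L^2$ norms of nontrivial restrictions.

The linear dependence on $r$ is optimal up to a logarithm. To see this, let $r>1$ and let $f$ be the AND of $n$ bits, each equal to $1$ with probability $1/r$. Then $\alpha=r^{-n}$, $M_d(f)=r^d\alpha$, and
$$\|f^{=d}\|_2^2=\alpha^2\binom nd(r-1)^d\ge\alpha^2\Big(\frac{r-1}{\log r}\cdot\frac{\log(1/\alpha)}d\Big)^d .$$

## 5. Comparison and credit

**Hypercontractivity.** The proof of Theorem A in [8] has six stages:

1. a one-variable comparison with a Gaussian (Lemmas 3.2 and 3.4);
2. tensorization to a sum of $2^n$ mixed discrete and Gaussian norms (Proposition 3.1);
3. Gaussian hypercontractivity, applied to each term (Theorem 4.1);
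4. summation by an Efron–Stein identity (Theorem 4.5 and Lemma 4.6);
5. a choice of parameters (Corollary 4.7);
6. a translation from restrictions to derivatives (Lemma 4.9).

Lemma 2 is the counterpart of the first stage. It keeps the idea, used in [7] and [8], of treating small deviations by Taylor's theorem and large ones by a $q$-th moment. The formulation with a free parameter $\gamma$, which the induction needs, is also taken from [8].

The induction in Section 2 replaces the other five stages. The new step is to remove a coordinate by means of the nonlinear functionals $N$ and $P_a$. Their convexity lets the noise on the remaining coordinates pass through them. By (2), they preserve globalness and share the $L^2$ mass of $f$ between them, so the resulting functions again satisfy the hypothesis of the theorem.

**The level-$d$ inequality.** In [8], this is proved by induction on $d$ from a derivative-based version of Theorem A that also allows $r<1$. That intermediate result has other uses, for example in [5]. It is neither needed nor reproved here.

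Section 4 uses symmetrization instead. For product spaces this technique goes back to Bourgain (see [9, Chapter 10]), and it was applied to global functions in [10] and [6]. Differencing against an independent copy is standard for $U$-statistics [2]. Dividing a sign-symmetric sum by its square function is an idea of Efron [3], and the orthogonal decomposition is that of [4]. The new step is the weighted Cauchy–Schwarz inequality (4). It separates a factor controlled by globalness alone from a factor controlled by Bonami's inequality alone.

## References

[1] A. Bonami, *Étude des coefficients de Fourier des fonctions de $L^p(G)$*, Ann. Inst. Fourier 20 (1970), 335–402.

[2] V. H. de la Peña and E. Giné, *Decoupling: From Dependence to Independence*, Springer, 1999.

[3] B. Efron, *Student's $t$-test under symmetry conditions*, J. Amer. Statist. Assoc. 64 (1969), 1278–1302.

[4] B. Efron and C. Stein, *The jackknife estimate of variance*, Ann. Statist. 9 (1981), 586–596.

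[5] B. Green and M. Sawhney, *New bounds for the Furstenberg–Sárközy theorem*, arXiv:2411.17448.

[6] M. Hopkins, *Hypercontractivity on HDX II: Symmetrization and $q$-norms*, arXiv:2408.16687.

[7] P. Keevash, N. Lifshitz, E. Long and D. Minzer, *Hypercontractivity for global functions and sharp thresholds*, J. Amer. Math. Soc. 37 (2024), 245–279.

[8] N. Keller, N. Lifshitz and O. Marcus, *Sharp hypercontractivity for global functions*, J. Eur. Math. Soc., doi:10.4171/JEMS/1762; arXiv:2307.01356. Statement numbers refer to the arXiv version.

[9] R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.

[10] Y. Zhao, *Generalizations and applications of hypercontractivity and small-set expansion*, Ph.D. thesis, Carnegie Mellon University, 2021. The result cited is joint work with R. O'Donnell.
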